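\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={16cm,23.2cm}]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\modu}{mod}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A sign-counting proof of the first Brauer-Thrall theorem for bricks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schroll and Treffinger proved that a finite dimensional algebra over a field is $\tau$-tilting finite if its bricks have bounded length.
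We give a short proof from the definitions: an indecomposable $\tau$-rigid module is determined by the set of dimension vectors of bricks on which its $g$-vector is positive.
\end{abstract}

\maketitle

\section{Introduction}

In the representation theory of finite dimensional algebras, a bound on the size of certain modules often forces a bound on their number.
The model for such statements is the first Brauer-Thrall conjecture, proved by Roiter \cite{Roiter}: if the indecomposable modules over an algebra have bounded length, then there are only finitely many of them up to isomorphism.

The $\tau$-tilting theory of Adachi, Iyama and Reiten \cite{AIR} has its own notion of finite type.
An algebra is \emph{$\tau$-tilting finite} if it has only finitely many $\tau$-tilting pairs.
The part of the indecomposable modules is now played by the \emph{bricks}, the modules whose endomorphism algebra is a division ring.
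Analogues of the Brauer-Thrall conjectures in this setting were proposed in \cite{Mousavand,STV}, and Schroll and Treffinger settled the first of them.
The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{ST}}]\label{thm:main}
Let $A$ be a finite dimensional algebra over an arbitrary field $K$.
Suppose that, for some positive integer $b$, all finite dimensional bricks over $A$ have fewer than $b$ composition factors.
Then $A$ is $\tau$-tilting finite.
\end{theorem}

Demonet, Iyama and Jasso \cite{DIJ} showed that an algebra is $\tau$-tilting finite if and only if it has finitely many bricks up to isomorphism.
So, as in \cite{ST}, the theorem can be restated in terms of bricks alone.

\begin{corollary}\label{cor:bricks}
A finite dimensional $K$-algebra has finitely many bricks up to isomorphism if and only if its bricks have bounded length.
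\end{corollary}

We are aware of three earlier proofs.
The one in \cite{ST} realises each $c$-vector, up to rescaling, by a brick.
It relies on Jasso's $\tau$-tilting reduction, on the fact that the $g$-vectors of a $\tau$-tilting pair form a basis, and on the fact that $\tau$-rigid modules are determined by their $g$-vectors.
Mousavand and Paquette gave a geometric proof over algebraically closed fields, by showing that the bricks labelling the cover relations between functorially finite torsion classes have open orbits, see \cite{MP} and \cite[Section 3]{MPsurvey}.
Recently Sentieri \cite{Sentieri} extended Corollary~\ref{cor:bricks} to abelian length categories with finitely many simple objects, by means of an exchange relation for brick labels across wide intervals of torsion classes.

\medskip

Our proof of Theorem~\ref{thm:main} uses none of these tools, nor any theorem of \cite{AIR} or \cite{DIJ}.
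The $g$-vector of a module $M$ can be viewed as a linear form $\theta_M$ on the Grothendieck group of $A$.
We only look at its signs.

\begin{theorem}\label{thm:sign}
Let $M$ and $N$ be non-isomorphic indecomposable $\tau$-rigid modules over a finite dimensional $K$-algebra.
Then there is a brick $B$ such that exactly one of the integers $\theta_M(B)$ and $\theta_N(B)$ is positive.
\end{theorem}

Bricks of bounded length have finitely many dimension vectors, so they allow only finitely many patterns of signs, and Theorem~\ref{thm:main} follows.

The ingredients of this argument are known.
The formula for $\theta_M$ in Lemma~\ref{lem:AR} is due to Auslander and Reiten \cite{AR} and is also used in \cite{ST}.
Step~2 in the proof of Theorem~\ref{thm:sign} goes back to Auslander and Smal\o{} \cite{AS}, and finding a brick by minimising length is a standard device, see for instance \cite{DIRRT}.
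The closest earlier work is the description of functorially finite torsion pairs by the signs of $g$-vectors in \cite{BST,Yurikusa}, and the study of numerically disjoint torsion classes in \cite{Asai}.
Theorem~\ref{thm:sign} is an elementary relative of the fact that different $\tau$-tilting pairs define different chambers in the space of stability conditions \cite{BST}.
Our contribution is the observation that this much suffices for Theorem~\ref{thm:main} and can be checked directly.
The result of \cite{ST} on $c$-vectors is neither used nor reproved here.

The whole proof of Theorem~\ref{thm:main} is in Section~\ref{sec:main}.
Section~\ref{sec:bricks} is an optional supplement, which shows that the same count also gives Corollary~\ref{cor:bricks} without appeal to \cite{DIJ}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Setting}
Throughout, $K$ is a field, $A$ is a finite dimensional $K$-algebra and $D=\Hom_K(-,K)$.
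Modules are objects of the category $\modu A$ of finite dimensional right $A$-modules, and we count them up to isomorphism.
We write $\Fac N$ for the class of quotients of finite direct sums of copies of $N$.

Let $n$ be the number of simple modules.
The class $[X]$ of a module $X$ in the Grothendieck group $K_0(A)\cong\mathbb{Z}^n$, also called its dimension vector, lists the multiplicities of its composition factors.
We put
\[
\cB=\{[B] : B \text{ is a brick}\}\subseteq K_0(A).
\]
If all bricks have fewer than $b$ composition factors, then $\cB$ has at most $b^n$ elements.

\subsection{$\tau$-rigid modules}
Let $\nu=D\Hom_A(-,A)$ be the Nakayama functor.
For $P$ projective there is an isomorphism $\Hom_A(X,\nu P)\cong D\Hom_A(P,X)$, natural in $P$ and $X$.
If $P_1\xrightarrow{f}P_0\to M\to 0$ is a minimal projective presentation, then $\tau M$ is by definition the kernel of $\nu f$.

\begin{definition}[\cite{AIR}]
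A module $M$ is \emph{$\tau$-rigid} if $\Hom_A(M,\tau M)=0$.
A \emph{$\tau$-tilting pair} $(M,P)$ consists of a basic $\tau$-rigid module $M$ and a basic projective module $P$ such that $\Hom_A(P,M)=0$ and $M\oplus P$ has $n$ indecomposable summands.
\end{definition}

If $M$ is $\tau$-rigid, then so are its direct summands, and $\Hom_A(X,\tau M)=0$ for every $X\in\Fac M$.

\subsection{Linear forms associated to modules}
Given a minimal projective presentation $P_1\xrightarrow{f}P_0\to M\to 0$, set
\[
\theta_M(X)=\dim_K\Hom_A(P_0,X)-\dim_K\Hom_A(P_1,X).
\]
The functors $\Hom_A(P_i,-)$ are exact, so $\theta_M(X)$ depends only on $[X]$, and we regard $\theta_M$ as a linear form on $K_0(A)$.

\begin{lemma}\label{lem:AR}
For every module $X$, the map $f^*\colon\Hom_A(P_0,X)\to\Hom_A(P_1,X)$ has kernel $\Hom_A(M,X)$ and cokernel $D\Hom_A(X,\tau M)$.
In particular,
\[
\theta_M(X)=\dim_K\Hom_A(M,X)-\dim_K\Hom_A(X,\tau M).
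\]
\end{lemma}

\begin{proof}
The kernel is given by left exactness of $\Hom_A(-,X)$.
The dual of $f^*$ is identified with $\Hom_A(X,\nu f)$, whose kernel is $\Hom_A(X,\tau M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
\emph{Step 1. We may assume that $M\notin\Fac N$.}
Suppose that $M\in\Fac N$ and $N\in\Fac M$.
Then $M$ is the sum of the images of the composites $M\to N\to M$.
As $M$ is not a direct summand of $N$, these composites lie in the radical $J$ of the local algebra $\End_A(M)$.
Thus $M=JM$, which is impossible because $J$ is nilpotent.
So the assumption holds after exchanging $M$ and $N$ if necessary.

\smallskip
\emph{Step 2. Some non-zero quotient of $M$ receives no non-zero map from $N$.}
Let $L\subseteq M$ be the sum of the images of all maps $N\to M$.
Then $L\in\Fac N$, so $M/L\neq0$ and $\Hom_A(L,\tau N)=0$.
Take $h\colon N\to M/L$ and a minimal projective presentation $Q_1\xrightarrow{f}Q_0\xrightarrow{p}N\to0$, and lift $hp$ to $u\colon Q_0\to M$.
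Then $uf$ takes values in $L$, so Lemma~\ref{lem:AR}, applied to $N$ and $L$, gives $v\colon Q_0\to L$ with $vf=uf$.
The map $u-v$ factors through $N$, and hence takes values in $L$.
Therefore $u$ takes values in $L$, and $h=0$.

\smallskip
\emph{Step 3. The brick.}
Let $B$ be a non-zero quotient of $M$ of least length such that $\Hom_A(N,B)=0$.
The image of a non-zero endomorphism of $B$ is a non-zero quotient of $M$ and a submodule of $B$, so it equals $B$ by minimality.
Thus $B$ is a brick.
Since $\Hom_A(B,\tau M)=0$ and $\Hom_A(N,B)=0$, Lemma~\ref{lem:AR} gives
\[
\theta_M(B)=\dim_K\Hom_A(M,B)>0,
\qquad
\theta_N(B)=-\dim_K\Hom_A(B,\tau N)\leq0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:sign}, the assignment
\[
M\longmapsto\{d\in\cB : \theta_M(d)>0\}
\]
is injective on indecomposable $\tau$-rigid modules.
As $\cB$ is finite, there are at most $2^{|\cB|}$ such modules.
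Hence there are finitely many basic $\tau$-rigid modules.
There are also finitely many basic projective modules, so there are finitely many $\tau$-tilting pairs.
\end{proof}

\section{A direct proof of Corollary~\ref{cor:bricks}}\label{sec:bricks}

\subsection{Setting}
In this section we attach a linear form to every torsion pair $(\cT,\cF)$ in $\modu A$, using two classical results.

The first is the tilting construction of Happel, Reiten and Smal\o{} \cite[Section I.2]{HRS}.
Let $\cH$ consist of the complexes $Y\in D^b(\modu A)$ with $H^0(Y)\in\cT$, $H^{-1}(Y)\in\cF$ and no other cohomology.
Then $\cH$ is the heart of a bounded t-structure.
In particular, it is abelian, its short exact sequences are the triangles with all three terms in $\cH$, and $K_0(\cH)=K_0(D^b(\modu A))=K_0(A)$.
Each $Y\in\cH$ lies in a functorial exact sequence
\begin{equation}\label{eq:can}
0\to H^{-1}(Y)[1]\to Y\to H^0(Y)\to0 .
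\end{equation}
By the long exact cohomology sequence, $H^{-1}$ takes monomorphisms of $\cH$ to injections of modules.
Hence $\cT$ is closed under subobjects in $\cH$.

The second is the Harada-Sai lemma \cite{HS}: a composite of $2^b-1$ non-isomorphisms between indecomposable modules of length at most $b$ is zero.
We use it much as it is used in the proof of Roiter's theorem in \cite[Section VI.1]{ARS}.

\subsection{Linear forms associated to torsion pairs}

\begin{lemma}\label{lem:heart}
If the bricks over $A$ have bounded length, then every object of $\cH$ has finite length.
Consequently, some linear form $\theta\colon K_0(A)\to\mathbb{Z}$ is positive on all non-zero modules in $\cT$ and negative on all non-zero modules in $\cF$.
\end{lemma}

\begin{proof}
Call a module in $\cT$ \emph{bad} if it is not artinian as an object of $\cH$.
A bad module $X$ has bad proper subobjects in $\cH$.
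Choose one, $B$, whose length as a module is least.
Let $\varphi$ be a non-zero endomorphism of $B$, with kernel $B'$ and image $B''$ in $\cH$.
Both are subobjects of $B$, so they lie in $\cT$, and $0\to B'\to B\to B''\to0$ is also an exact sequence of modules.
One of $B'$ and $B''$ is bad and $B''\neq0$, so minimality forces $B'=0$.
Thus $\varphi$ is a monomorphism in $\cH$.
It follows that the finite dimensional algebra $\End_A(B)$ has no zero divisors, so $B$ is a brick.

Repeating this with $B$ in place of $X$, we obtain an infinite chain $\cdots\to B_3\to B_2\to B_1$ of proper monomorphisms of $\cH$ between bricks.
All its composites are non-zero, contrary to the Harada-Sai lemma.
So there are no bad modules.

Now let $Y_1\supseteq Y_2\supseteq\cdots$ be a descending chain in $\cH$.
The descending chain of modules $H^{-1}(Y_i)$ is eventually constant.
From then on, by \eqref{eq:can}, the $H^0(Y_i)\in\cT$ form a descending chain in $\cH$ with the same successive quotients as the $Y_i$.
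This chain stops, so $\cH$ is artinian.
The functor $Y\mapsto(DY)[1]$ identifies $\cH^{\mathrm{op}}$ with the heart of the torsion pair $(D\cF,D\cT)$ in $\modu A^{\mathrm{op}}$, whose bricks also have bounded length.
Hence $\cH$ is noetherian as well, and its objects have finite length.

Length in $\cH$ defines a linear form $\theta$ on $K_0(\cH)=K_0(A)$.
It has the required signs because $\cT$ and $\cF[1]$ are contained in $\cH$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bricks}]
Only one implication needs proof, so suppose that the bricks have bounded length.
For each torsion pair fix a form as in Lemma~\ref{lem:heart}.
Let $(\cT,\cF)$ and $(\cT',\cF')$ be different torsion pairs, with forms $\theta$ and $\theta'$, and say $\cT\not\subseteq\cT'$.
For $X\in\cT\setminus\cT'$, the largest quotient of $X$ in $\cF'$ is a non-zero module in $\cT\cap\cF'$.
A non-zero module $E$ of least length in $\cT\cap\cF'$ is a brick, as in Step~3 above, and $\theta(E)>0>\theta'(E)$.
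So a torsion pair is determined by the signs of its form on $\cB$, and there are at most $2^{|\cB|}$ torsion pairs.

It remains to recall why a brick $B$ is determined by the torsion-free class $B^\perp=\{X:\Hom_A(B,X)=0\}$.
Let $C$ be a brick with $C^\perp=B^\perp$.
As $B\notin C^\perp$, there is a non-zero map $C\to B$.
Its image $I$ is not in $C^\perp=B^\perp$, so some non-zero endomorphism of $B$ has image in $I$, and therefore $I=B$.
Thus $B$ is a quotient of $C$.
By symmetry $B\cong C$, and so there are at most $2^{|\cB|}$ bricks.
\end{proof}

\end{document}
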